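# Quantum Toda lattices with attractive potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The regularized Toda lattice consists of open Toda chains with all signs of the couplings, glued together at infinity. For two particles Kobayashi and Tsutsui found a family of quantizations labelled by an angle. We construct such a family for any number of particles. For every angle, all the Toda Hamiltonians have commuting self-adjoint extensions, which we diagonalize by an explicit unitary transform. The spectrum consists of free particles and bound pairs, with no larger clusters, and the eigenfunctions are assembled with the six-vertex $R$-matrix. Among the two-body junction conditions that transmit probability, the Yang–Baxter equation selects exactly this family, up to a constant phase.

## 1. Introduction

The open Toda lattice

$$H=\tfrac12\sum_{j=1}^n p_j^2+\sum_{j=1}^{n-1}\nu_j e^{x_j-x_{j+1}},\qquad \nu_j=\pm1,\tag{1.1}$$

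is well understood when every $\nu_j$ is positive. Its eigenfunctions are Whittaker functions, known to be orthogonal and complete [1]. If some $\nu_j$ is negative, classical trajectories can reach infinity in finite time. Fehér and Tsutsui [2] showed that Hamiltonian reduction from $T^*SL(n,\mathbb R)$ repairs this by gluing $2^{n-1}$ lattices of type (1.1) into one regular system.

Kobayashi and Tsutsui [3] quantized the case $n=2$. They found quantizations labelled by an angle, with bound states $J_k$ whose indices differ by integers, and a probability flow between the two cells. Fülöp [4] had considered more general extensions and obtained complete systems that include the continuum. Bajnok, Nógrádi, Varga and Wágner [5] argued from geometric quantization for one preferred angle. The same operator later appeared in timelike Liouville theory [6].

For $n\ge3$ the difficulty is greater. Several junctions meet in corners, and $n$ operators must be extended so that their spectral projections commute. The closest results we know come from the Kuznetsov trace formula. Buttcane [7] proved an expansion in $GL(3)$ Bessel functions for all signs, and the corresponding kernels in higher rank are studied in [8]. These results are tied to the group and contain no free angle. To our knowledge, the family of [3] has not been extended to any $n\ge3$.

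In this paper we do so for all $n$ and all angles, with proofs of both completeness and orthogonality. The main step is to build a Baxter operator that depends on the angle and is visibly unitary. It lets us control the corners without writing boundary conditions there.

Several ideas are borrowed. Factorized scattering with bound pairs occurs in the two-component model of Sutherland and Römer [9]. The Toda Baxter kernel comes from [10], and its oscillatory form without an angle is essentially Jacquet's transform of Kloosterman integrals [11]. We use dual difference operators to prove an inversion formula as Cherednik did [12], and obtain bound states by shifting contours as in [13]. The bases in section 3.3 are of the kind used for form factors [14].

The paper is arranged as follows. Section 2 describes the system and its two-body scattering. Section 3 states and proves the spectral theorem, and section 4 discusses it. Appendix A contains the estimates and Appendix B an algebraic identity.

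## 2. The glued system and its two-body scattering

### 2.1. Cells and conserved operators

Put $t_j=\epsilon_je^{x_j}$ with $\epsilon_j=\pm$, and $\partial_j=t_j\,\partial/\partial t_j$. The Hilbert space is $\mathcal H=L^2((\mathbb R^*)^n,d^\times t)$, where $d^\times t=\prod dt_j/|t_j|$. The Hamiltonian is

$$H=-\tfrac12\sum_j\partial_j^2+\sum_{j<n}t_j/t_{j+1}.\tag{2.1}$$

On the *cell* with signs $\epsilon$ this is (1.1) with $\nu_j=\epsilon_j\epsilon_{j+1}$, so equal signs repel and opposite signs attract. Fixing $\prod\epsilon_j$ and removing the centre of mass gives the cells of [2].

We regard a wave function as a function of $x$ with values in $V_n=(\mathbb C^2)^{\otimes n}$, whose basis is labelled by $\epsilon$. The *sector* $(p,q)$ consists of the cells with $p$ plus signs and $q=n-p$ minus signs.

The conserved operators $H_j$ are generated by

$$A(u)=\sum_J\ \prod_{(j,j+1)\in J}\frac{t_j}{t_{j+1}}\prod_{i\notin\bar J}(u-\partial_i)=\sum_{j=0}^n(-i)^jH_j\,u^{n-j}.\tag{2.2}$$

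Here $J$ runs over sets of disjoint neighbouring pairs, and $\bar J$ is the set of sites they cover. The $H_j$ commute and are symmetric on $C_c^\infty((\mathbb R^*)^n)$, and $H=\frac12H_1^2-H_2$.

We also use $D_j=(t_1\cdots t_j)^{-1}$ and $\Theta_j=\partial_1+\dots+\partial_j$. They satisfy

$$[H,D_j]=D_j(\Theta_j-j/2).\tag{2.3}$$

### 2.2. Series solutions

For $s\in\mathbb C^n$ write $s_{ij}=s_i-s_j$ and

$$S(d)=\frac{\sin\pi d}{\pi},\qquad \Delta(s)=\prod_{i<j}s_{ij},\qquad \Delta_S(s)=\prod_{i<j}S(s_{ij}),\qquad \omega=\frac{\Delta}{\Delta_S}.$$

For generic $s$, the equation $H\Phi=E(s)\Phi$ with $E(s)=-\frac12\sum s_j^2$ has a unique series solution

$$\Phi_s=|t|^s\sum_\mu c_\mu(s)\,t^\mu,\qquad c_0=1.$$

Here $\mu=\sum m_j(e_j-e_{j+1})$ with integers $m_j\ge0$. Put $M_s=\Phi_s/\prod_{i<j}\Gamma(1+s_{ij})$. We use three known facts.

1. The series $M_s$ converges for all $t$, is entire in $s$, and satisfies $A(u)M_s=\prod_j(u-s_j)M_s$ [15].
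2. On the positive cell, $W_s=(-1)^{n(n-1)/2}\Delta_S(s)^{-1}\sum_{\sigma\in S_n}\operatorname{sgn}\sigma\,M_{\sigma s}$ is the class-one Whittaker function, which is entire in $s$ [15].
3. Let $e_I=\sum_{i\in I}e_i$ and $a_I(s)=\prod_{i\in I,\,i'\notin I}s_{ii'}$. Then $D_jW_s=\sum_{|I|=j}a_I(-s)^{-1}W_{s-e_I}$ [16].

Series whose exponents differ modulo $\mathbb Z^n$ are linearly independent. Separating exponents in facts 2 and 3 therefore gives two identities of series, valid on every cell:

$$M_{\sigma_{ij}s}=(\epsilon_i\epsilon_j)^l M_s\qquad\text{if } s_{ij}=l\in\mathbb Z,\tag{2.4}$$

$$D_jM_s=T_jM_s,\qquad (T_jG)(s):=\sum_{|I|=j}\frac{\epsilon^I}{a_I(s)}\,G(s-e_I).\tag{2.5}$$

Here $\sigma_{ij}$ is a transposition and $\epsilon^I=\prod_{i\in I}\epsilon_i$.

### 2.3. The junction and the Yang–Baxter equation

For $n=2$ put $\zeta=2|t_1/t_2|^{1/2}$ and $d=s_{12}$. Apart from the centre-of-mass factor, $M_s$ is $I_d(\zeta)$ on the repulsive cells and $J_d(\zeta)$ on the attractive ones. On a repulsive cell the decaying solution is $I_{-d}-I_d$.

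On the two attractive cells, an eigenfunction behaves for large $\zeta$ like

$$\zeta^{-1/2}\big(A_+e^{i(\zeta-\pi/4)}+A_-e^{-i(\zeta-\pi/4)}\big),\qquad A_\pm\in\mathbb C^2.$$

The self-adjoint junction conditions for the relative motion are $A_-=-UA_+$ with $U\in U(2)$. By the Bessel asymptotics, $J_{-d}-r(d)J_d$ satisfies this condition when

$$r(d)=(e^{i\pi d}+U)^{-1}(1+e^{i\pi d}U).$$

Let $R(d)$ act on $V_2$ as $1$ on the span of $++,--$ and as $r(d)$ on the span of $+-,-+$. Let $R_j$ denote its action on the factors $j,j+1$ of $V_n$. Let $P$ exchange the two states within each of these spans.

**Proposition.** *Suppose that $U$ is not diagonal, so that the junction transmits probability. Then*

$$R_1(d)R_2(d+d')R_1(d')=R_2(d')R_1(d+d')R_2(d)\tag{2.6}$$

*holds if and only if, after a constant change of phase on one cell, $U=e^{i\pi\kappa}P$ with $\kappa\in[0,1)$.*

*Proof.* Let $\operatorname{Im}d,\operatorname{Im}d'\to-\infty$, so that $r\to U$. The matrix element of (2.6) from $-++$ to $+-+$ then gives $U_{11}U_{22}\gamma=0$, where $\gamma\neq0$ is an off-diagonal entry of $U$. Since $|U_{11}|=|U_{22}|$, both vanish, and a change of phase brings $U$ to the stated form.

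Conversely, this $U$ gives

$$r(d)=c(d)+b(d)P,\qquad b(d)=\frac{S(d)}{S(d-\kappa)},\qquad c(d)=\frac{S(\kappa)}{S(\kappa-d)}.\tag{2.7}$$

This is the six-vertex solution of (2.6) [17]. A constant phase is a diagonal twist, which preserves (2.6). ∎

From now on $\kappa\in[0,1)$ is fixed and $R$ is given by (2.7). The matrix $R(d)$ is symmetric, satisfies $R(d)R(-d)=1$, and is unitary for imaginary $d$.

## 3. Quantization of the glued system

### 3.1. The spectral transform

By (2.6), the formula $(\sigma_j\cdot G)(s)=R_j(s_{j+1}-s_j)G(\sigma_js)$ defines an action of $S_n$ on meromorphic $V_n$-valued functions. Here $\sigma_j=\sigma_{j,j+1}$. In general $(\sigma\cdot G)(s)=R_\sigma(s)G(\sigma^{-1}s)$, where $R_\sigma$ contains one factor $R(s_j-s_i)$ for each pair $i<j$ whose order is reversed.

For a test function $f\in C_c^\infty$ put

$$\hat f_\epsilon(s)=\int_{\text{cell }\epsilon}f\,M_s\,d^\times t,\qquad G_f=\sum_\sigma\operatorname{sgn}\sigma\ \,\sigma\cdot\hat f.\tag{3.1}$$

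The function $G=G_f$ is *antisymmetric*, meaning that

$$G(\sigma_js)=-R_j(s_j-s_{j+1})G(s).\tag{3.2}$$

Its only possible poles are simple ones on $s_j-s_i\in\kappa+\mathbb Z$ with $i<j$.

It is useful to multiply the component $\epsilon$ by $\exp(i\pi\sum_{\epsilon_j=-}s_j)$. In this *periodic gauge* the signs disappear from (2.4) and (2.5), and the matrices $R_\sigma$ have period $1$ in each $s_j$. Hence $T_j$ commutes with the action of $S_n$. Integrating by parts for $H$ and $A(u)$, we obtain

$$G_{D_jf}=T_jG_f,\qquad G_{Hf}=E\,G_f,\qquad G_{A(u)f}=\prod_j(u+s_j)\,G_f.\tag{3.3}$$

Bound states sit at the poles. Let $\Lambda=(\kappa+\mathbb Z)\cap(0,\infty)$. For $k=\kappa+l\in\Lambda$ put $\eta_k=|{+-}\rangle-(-1)^l|{-+}\rangle$. Consider the points with $r$ pairs,

$$s=(y_1,z_1,\dots,y_r,z_r,w_1,\dots,w_{n-2r}),\qquad y_a=\lambda_a-\tfrac{k_a}2,\quad z_a=\lambda_a+\tfrac{k_a}2,\quad k_a\in\Lambda.\tag{3.4}$$

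Suppose first that $2\kappa\notin\mathbb Z$. At a generic point of $z_1-y_1=k$ we have $G(s)=-R_1(z_1-y_1)G(\sigma_1s)$, and $G(\sigma_1s)$ is regular. At $d=k$, the matrix $R(d)/b(d)$ vanishes on equal signs and equals $P-(-1)^l$ on opposite signs. Its range is therefore $\mathbb C\eta_k$. So we can define the *reduction* $G_r(s)\in V_{n-2r}$ by

$$\lim\frac{G}{\prod_ab(z_a-y_a)}=\prod_a\prod_{i>2a}S(y_a-s_i)\ \ \eta_{k_1}\otimes\dots\otimes\eta_{k_r}\otimes G_r(s).\tag{3.5}$$

We put $F_rf=(G_f)_r$.

Explicitly, the left side of (3.5) retains the terms of (3.1) in which every $z_a$ precedes $y_a$, with each $R(k_a)/b(k_a)$ given the value just stated. This finite sum is continuous in $\kappa$ at generic points, and it defines $F_r$ for $\kappa=0,\frac12$ as well. The algebraic identities below are derived for $2\kappa\notin\mathbb Z$ and extend to these two values by continuity.

Let $\Sigma_r$ be the set of points (3.4) with $\lambda_a$ and $w_j$ imaginary, each list ordered by imaginary part. We give it the counting measure in $k_1,\dots,k_r$ times

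$$d\mu_r=\omega(w)\prod_{a=1}^r\Big[k_a\prod_{i>2a}(s_i-y_a)(z_a-s_i)\Big]\frac{d\lambda\,dw}{(2\pi i)^{n-r}}.\tag{3.6}$$

This measure is positive. A pair and an unpaired variable contribute $k_a^2/4+|\lambda_a-w_j|^2$. Two pairs contribute $\prod_\pm\big((k_a\pm k_{a'})^2/4+|\lambda_a-\lambda_{a'}|^2\big)$.

**Theorem.** *For every $n\ge2$ and $\kappa\in[0,1)$, the map $F=\bigoplus_rF_r$ extends to a unitary operator*

$$F:\ \mathcal H\longrightarrow\mathcal K=\bigoplus_{r=0}^{\lfloor n/2\rfloor}L^2(\Sigma_r,\mu_r;V_{n-2r}).$$

*The operators $\hat H_j=F^{-1}\mathsf e_j(is)F$, with $\mathsf e_j$ the elementary symmetric polynomials, are self-adjoint extensions of the $H_j$ with commuting spectral projections. In the sector $(p,q)$ their joint spectrum consists of the parts $\Sigma_r$ with $r\le\min(p,q)$, and $\Sigma_r$ has multiplicity $\binom{n-2r}{p-r}$. The energy on $\Sigma_r$ is*

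$$E=\tfrac12\sum_j|w_j|^2+\sum_a\Big(|\lambda_a|^2-\frac{k_a^2}4\Big).$$

The $\mathsf e_j(is)$ are real on $\Sigma_r$, since the list $(is_j)$ is closed under complex conjugation. By (3.3), it remains only to prove that $F$ is unitary. This occupies sections 3.2–3.6.

### 3.2. A unitary Baxter operator

Consider the operator $\mathcal Q(u)$ with kernel

$$\mathcal Q(u;t,t')=(2\pi)^{-n/2}\prod_j\Big|\frac{t_j}{t'_j}\Big|^u\exp\Big(i\sum_j\frac{t_j}{t_j'}-i\sum_{j<n}\frac{t'_j}{t_{j+1}}+\frac{i\pi\kappa}2\sum_{i<j}\epsilon_i'\epsilon_j\Big)\tag{3.7}$$

with respect to $d^\times t'$.

For $\operatorname{Re}u=\frac12$ this operator is unitary. Indeed, the one-variable kernel $(2\pi)^{-1/2}|t/t'|^ue^{it/t'}$ is a unitary Fourier transform in $1/t'$. Apply it successively for $j=n,n-1,\dots,1$. After step $j$, multiply by the phase $\exp(-it'_{j-1}/t_j+\frac{i\pi\kappa}2\epsilon_j\sum_{i<j}\epsilon_i')$, which involves only the variables present at that stage. The result is (3.7).

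Let $\mathcal Q_0(u)$ be the same operator without the terms $t_j'/t_{j+1}$. The Mellin transform $f^\flat_\epsilon(s)=\int_{\text{cell }\epsilon}f|t|^sd^\times t$ turns it into multiplication by the matrix

$$m(u,s)=\prod_j\frac{\Gamma(u+s_j)}{\sqrt{2\pi}}\ N(u,s),\qquad N_{\epsilon\epsilon'}=\exp\frac{i\pi}2\Big(\sum_j\epsilon_j\epsilon_j'(u+s_j)+\kappa\sum_{i<j}\epsilon'_i\epsilon_j\Big).\tag{3.8}$$

Thus $m$ is unitary when $\operatorname{Re}u=\frac12$ and $s$ is imaginary. By Stirling's formula it is polynomially bounded in vertical strips away from its poles.

Multiplication by $N$ commutes with the action of $S_n$. To see this, take $n=2$ and put $K(a)=e^{i\pi a/2}+e^{-i\pi a/2}P$, $d=s_{12}$ and $v=2u+s_1+s_2$. In blocks of equal and opposite signs,

$$N=\begin{pmatrix}K(v+\kappa)&K(d+\kappa)\\K(d-\kappa)&K(v-\kappa)\end{pmatrix},\qquad R(d)=\begin{pmatrix}1&0\\0&K(\kappa+d)K(\kappa-d)^{-1}\end{pmatrix}.$$

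Since $K(-a)=PK(a)$, we get $R(d)N(s)=N(\sigma_1s)R(d)$. For general $n$, the sites $j,j+1$ couple to the others only through $\epsilon_j+\epsilon_{j+1}$ and $\epsilon_j'+\epsilon_{j+1}'$. These sums are preserved by $R_j$, so the same identity holds.

At $s=(y,y+k)$ the block form gives $N\eta_k=2i^{l+1}\sin\pi(u+y)\,\eta_k$. The coupling to the other sites is trivial on $\eta_k$, whose total sign is zero. Hence $(mG_f)_r=m_rF_rf$, where

$$m_r(u)=\prod_a\Big[i^{\,l_a+1}\frac{\Gamma(u+z_a)}{\Gamma(1-u-y_a)}\Big]\,m(u,w).\tag{3.9}$$

Let $\mathsf m(u)$ be multiplication by these matrices on $\mathcal K$. The matrices are holomorphic and polynomially bounded on the $\Sigma_r$ for $\operatorname{Re}u>0$. The operator $\mathsf m(u)$ is unitary for $\operatorname{Re}u=\frac12$, because then $\overline{u+z_a}=1-u-y_a$.

If $\mathsf J$ acts as $(-1)^q$ on the part of $\mathcal K$ belonging to the sector $(p,q)$, then (3.8) and (3.9) give

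$$\mathsf m(u+1)=i^n\prod_j(u+s_j)\ \mathsf J\,\mathsf m(u)\,\mathsf J.\tag{3.10}$$

### 3.3. Scalar form of the transform

Fix a sector, and let $e=(+^p,-^q)$ and $e'=(-^q,+^p)$. In this subsection we group the variables as $y\in\mathbb C^p$ and $z\in\mathbb C^q$. For antisymmetric $G$ define

$$G^+(y,z)=\frac{G_e(y,z)}{\Delta_S(y)\Delta_S(z)\prod_{i,j}b(z_j-y_i)},\qquad G^-(z,y)=\frac{G_{e'}(z,y)}{\Delta_S(z)\Delta_S(y)\prod_{i,j}b(y_i-z_j)},$$

and put

$$\rho_{p,q}(y,z)=\Delta(y)\Delta(z)\Delta_S(-y)\Delta_S(-z)\prod_{i,j}\frac{z_j-y_i}{S(\kappa+y_i-z_j)}.$$

**Lemma 1.** *Let $G$ and $G'$ be of the form $G_f$ or $NG_f$.*

*(a) The functions $G^\pm$ are entire, and symmetric within each group of variables.*

*(b) With a dot for the bilinear product within the sector,*

$$\omega(s)\,G(s)\cdot G'(-s)=\sum G^+(y,z)\,G'^-(-z,-y)\,\rho_{p,q}(y,z),\tag{3.11}$$

*where the sum is over the $\binom np$ splittings of $s$ into $y$ and $z$.*

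*(c) Let $w=(y',z')$ denote the variables other than $y_1,z_1$, and let $k=\kappa+l$. On $z_1-y_1=k$,*

$$\operatorname*{Res}_{z_1}\ G^+G'^-\rho_{p,q}=k\prod_j(w_j-y_1)(z_1-w_j)\ G_1^+(y',z')\,G_1'^-(-z',-y')\,\rho_{p-1,q-1}(y',z').\tag{3.12}$$

*Here $G_1$ is reduced on the pair $(y_1,z_1)$ and $G_1'$ on the pair $(-z_1,-y_1)$.*

*Proof.* (a) Let $2\kappa\notin\mathbb Z$ and use the periodic gauge. Since $R(0)=1$ and $\sigma_{ij}$ is conjugate to $\sigma_1$, we have $R_{\sigma_{ij}}=1$ on $s_{ij}=0$. By periodicity the same holds on $s_{ij}\in\mathbb Z$. There, by (2.4), the terms $\sigma$ and $\sigma_{ij}\sigma$ of (3.1) cancel. So $G_f$ vanishes on these hyperplanes, and so does $NG_f$.

By (3.2), $G_e$ is antisymmetric in the ordinary sense within $y$ and within $z$. A pole on $y_{i'}-y_i\in\kappa+\mathbb Z$ with $i<i'$ would force one on $y_i-y_{i'}\in\kappa+\mathbb Z$, which is excluded. The same applies to $z$. The remaining poles are cancelled by those of $b$. Thus $G^+$ is holomorphic outside codimension two, and hence entire. The argument for $G^-$ is the same.

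For $\kappa=0,\frac12$, take the limit in Cauchy's formula on circles that avoid the hyperplanes.

(b) For generic $s$ and $|I|=p$, (3.2) defines vectors $\ell_I,\ell_I'$ by

$$G_e(s_I,s_{I^c})=\ell_I\cdot G(s),\qquad G'_{e'}(-s_{I^c},-s_I)=\ell'_I\cdot G'(-s).$$

Because $R(d)^TR(-d)=1$, the product $\ell_I\cdot\ell'_{I'}$ is unchanged when $s$ is permuted. We may therefore take $I=\{1,\dots,p\}$.

The product is then the amplitude for turning $e$ into $e'$ while moving the variables $s_{I'}$ to the right end. That rearrangement uses at most $pq$ adjacent transpositions, with equality only for $I'=I$. Turning $e$ into $e'$ needs $pq$ exchanges of signs. Hence

$$\ell_I\cdot\ell'_{I'}=\delta_{II'}\prod_{i,j}\big(-b(z_j-y_i)\big).$$

The two families are thus biorthogonal bases of the sector. Expanding $G\cdot G'$ in them gives (3.11).

(c) Start from the order $(y_1,z_1,y',z')$ and move $z_1$ through $y'$. Since the pair is in the state $\eta_k$, only exchanges contribute to the component $e$. They give the factor $(-1)^{p-1}\prod_i b(z_1-y_i')$. On the hyperplane we also have $S(z_1-z'_j)\,b(z_j'-y_1)=(-1)^lS(y_1-z_j')$. Comparing with (3.5),

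$$G^+=(-1)^{p-1+l(q-1)}G_1^+,\qquad G'^-=-(-1)^{q-1+lp}G_1'^-.\tag{3.13}$$

The second formula follows from the first by exchanging the two signs, which multiplies $\eta_k$ by $-(-1)^l$.

In $\rho$, the sines coupling the pair to the other variables cancel up to sign, leaving

$$\operatorname*{Res}_{z_1}\rho_{p,q}=-(-1)^{l(n-1)}\,k\prod_j(y_1-w_j)(z_1-w_j)\ \rho_{p-1,q-1}.$$

The product of these three formulae is (3.12). ∎

Formulae (3.12) and (3.13) can be iterated to give $r$ pairs. Once a pair has formed, the integrand has no further poles involving its variables. This is why larger clusters do not occur.

The function $(mG_f)^\pm$ can have poles only where one of the gamma functions in (3.8) does. On the set (3.4), formulae (3.9) and (3.13) show that the poles in $y_a$ are absent. It is therefore holomorphic there whenever $\operatorname{Re}(u+z_a)>0$ and $\operatorname{Re}(u+w_j)>0$.

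### 3.4. The scalar product as a contour integral

Define

$$B(G,G')=\sum_{p+q=n}\ \lim_{L\to\infty}\frac1{p!\,q!}\int_{\operatorname{Re}y_i=0,\ \operatorname{Re}z_j=L}G^+(y,z)\,G'^-(-z,-y)\,\rho_{p,q}\,\frac{dy\,dz}{(2\pi i)^n},$$

where $L\in\kappa+\frac12+\mathbb Z$. Scalar products are linear in the first argument.

**Lemma 2.** *Let $f,h$ be test functions and $\operatorname{Re}u>2$. Then*

$$B(G_f,G_h)=(Ff,F\bar h)_{\mathcal K},\qquad B(mG_f,G_h)=(\mathsf m(u)Ff,F\bar h)_{\mathcal K}.\tag{3.14}$$

*For $G=G_f$ or $G=mG_f$, and $G'=G_h$,*

$$B(EG,G')=B(G,EG'),\qquad B(T_jG,G')=B(G,T_jG').\tag{3.15}$$

*Proof.* The estimate (A.3) justifies every contour shift below. It also shows that a term with pairs of lengths $k_a$, centred near the imaginary axis, is $O(e^{-\sum k_a})$.

Move the $z_j$ to the imaginary axis one at a time. Each residue is given by (3.12), and we then move the centre $\lambda_a$ of the new pair to the imaginary axis. There are $p!\,q!/(r!\,(p-r)!\,(q-r)!)$ ways to form $r$ pairs.

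Next recombine the unpaired variables by (3.11). The term with $r$ pairs becomes

$$\frac1{r!\,(n-2r)!}\sum_k\int G_r(s)\cdot G'_r(\bar s)\,d\mu_r,$$

with no ordering of the variables. The integrand is symmetric in the pairs and in the $w_j$, and $F_rh(\bar s)=\overline{F_r\bar h(s)}$. This proves (3.14).

The first identity in (3.15) holds because $E$ is even. For the second, the integrand of $B(T_jG,G')$ is the sum over $I$ of

$$X_I(s)=\frac{e^I}{a_I(s)}\,G_e(s-e_I)\,G'_{e'}(-z,-y)\,\frac{\omega(s)}{\prod\big(-b(z_{j'}-y_i)\big)},$$

where $e^I$ is the value of $\epsilon^I$ at $\epsilon=e$. Under $s\to s+e_I$, the function $b$ and the polynomial $\Delta/a_I$ are unchanged. The function $\Delta_S$ is multiplied by $(-1)^{j(n-j)}=a_I(-s)/a_I(s)$. Hence $X_I(s+e_I)$ is the corresponding term of $B(G,T_jG')$.

It remains to show that displacing the contour by $e_I$ does not affect the limit. We have $X_I=\pm G^+(s-e_I)G'^-\rho/a_I$ and

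$$\frac{\rho}{a_I}=\pm\frac{\Delta}{a_I}\,\mathcal C_{p,q},\qquad \mathcal C_{p,q}=\frac{\Delta_S(y)\Delta_S(z)}{\prod S(\kappa+y_i-z_{j'})}.$$

The only poles are those of $\mathcal C_{p,q}$, whose residues are $\pm\,\mathcal C_{p-1,q-1}$.

Displacing one variable by $1$ crosses only poles with $k\ge L-2$. In each such residue, move the remaining $z$'s to real part $\kappa+\frac52$, collecting further pairs, and centre all the pairs. Their lengths differ by at most $1$ in $G$ and $G'$, and remain positive. By (A.3) the total is $O(e^{-L})$, which tends to zero. ∎

### 3.5. Completeness

We now prove

$$F^*F=1,\qquad F^*\mathsf m(u)F=\mathcal Q(u)\quad(\operatorname{Re}u=\tfrac12).\tag{3.16}$$

By Appendix A, both forms in (3.14) are continuous in $f$ and $h$. Write them as $\int h\,\mathcal Of\,d^\times t$ and $\int h\,\mathcal O_uf\,d^\times t$, where $\mathcal O$ and $\mathcal O_u$ have distribution kernels.

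**The kernels up to constants.** By (3.3) and (3.15), $\mathcal O$ commutes with $H$ and with every $D_j$. The $D_j$ are global coordinates on $(\mathbb R^*)^n$, so $\mathcal O$ is multiplication by a distribution. By (2.3) this distribution is constant on each cell.

Differentiating (3.7) gives, for $1\le j\le n$,

$$\begin{aligned}D_j(\Theta_j\mathcal Q-\mathcal Q\Theta_j)D_j&=-iD_{j+1}\mathcal QD_{j-1},\\ D_j(\Theta_j\mathcal Q-\mathcal Q\Theta_{j-1}-u\mathcal Q)D_{j-1}&=iD_{j-1}\mathcal QD_j,\end{aligned}\tag{3.17}$$

with $D_0=1$ and $D_{n+1}=\Theta_0=0$. These $2n$ equations prescribe all first derivatives of the kernel. They therefore determine it on each product of cells up to a constant.

By (2.3), the factors on either side of $\mathcal Q$ in (3.17) are polynomials in $H$ and the $D_j$. Appendix B shows that (3.17) still holds when $\mathcal Q,H,D_j$ are replaced by $m,E,T_j$. Moving the right factors by (3.3) and the left factors by (3.15), we conclude that $\mathcal O_u$ satisfies (3.17). Hence its kernel is $C_{\epsilon\epsilon'}(u)\,\mathcal Q(u;t,t')$ for some constants $C_{\epsilon\epsilon'}(u)$.

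**The constants.** Replace $f$ by $f_\tau(t)=f(e^{-\tau}t_1,\dots,e^{-n\tau}t_n)$, do the same for $h$, and let $\tau\to\infty$. By Appendix A the terms with $r\ge1$ tend to zero, and for imaginary $s$

$$\hat f_\tau(s)=\frac{e^{\tau\sum js_j}}{\prod_{i<j}\Gamma(1+s_{ij})}\Big(f^\flat(s)+O\big(e^{-\tau}(1+|s|)^{-\nu}\big)\Big)\quad\text{for every }\nu.\tag{3.18}$$

Using antisymmetry, the term $r=0$ of $B(mG_{f_\tau},G_{h_\tau})$ is

$$\sum_\sigma\operatorname{sgn}\sigma\int_{i\mathbb R^n}\omega(s)\,\big(m\,R_\sigma\hat f_\tau(\sigma^{-1}s)\big)\cdot\hat h_\tau(-s)\,\frac{ds}{(2\pi i)^n}.$$

The gamma functions combine with $\omega$ into a phase, which equals $1$ for $\sigma=1$. The terms with $\sigma\ne1$ tend to zero by the Riemann–Lebesgue lemma. The limit is therefore

$$\int_{i\mathbb R^n}\big(mf^\flat\big)(s)\cdot h^\flat(-s)\,\frac{ds}{(2\pi i)^n}=\int h\,\mathcal Q_0f\,d^\times t.$$

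In position space the same translation sends $t_j'/t_{j+1}$ to zero and leaves $t_j/t_j'$ fixed. So the limit is also given by the kernel $C_{\epsilon\epsilon'}\mathcal Q_0$, and all $C_{\epsilon\epsilon'}=1$. The same calculation without $m$ gives $\mathcal O=1$.

Thus $F$ extends to an isometry, and $(\mathsf m(u)Ff,F\bar h)=\int h\,\mathcal Q(u)f\,d^\times t$ for $\operatorname{Re}u>2$. Both sides are holomorphic for $\operatorname{Re}u>0$. This proves (3.16).

### 3.6. Orthogonality

An isometry alone would only give self-adjoint operators in a larger Hilbert space. We must show that the projection $\Pi=FF^*$ equals $1$.

Let $\operatorname{Re}u=\frac12$. Since $\mathcal Q(u)$ and $\mathsf m(u)$ are unitary, (3.16) gives $\|F^*\mathsf mFf\|=\|\mathsf mFf\|$. Hence $\mathsf mFf$ lies in the range of $F$, and $\mathsf mF=F\mathcal Q$. It follows that $\Pi$ commutes with $\mathsf m(u)$. It also commutes with $\mathsf J$, because $F$ respects the sectors.

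For compactly supported $\phi,\psi\in\mathcal K$, the identity

$$(\mathsf m(u)\phi,\Pi\psi)=(\Pi\phi,\mathsf m(u)^*\psi)$$

continues analytically to $\operatorname{Re}u>0$. Apply it at $u+1$ and use (3.10). The unitary factor $\mathsf J\mathsf m(u)\mathsf J$ commutes with $\Pi$ and preserves supports, so it can be absorbed into $\phi$. We obtain

$$(a_u\phi,\Pi\psi)=(\Pi\phi,\bar a_u\psi),\qquad a_u=\prod_j(u+s_j).$$

Compactly supported functions form a core for the normal multiplication operator $a_u$ and for its adjoint. Therefore $\Pi$ reduces $a_u$ and commutes with its spectral projections. The functions $a_u$ for $n$ distinct values of $u$ separate the points of $\bigcup_r\Sigma_r$. So $\Pi$ commutes with multiplication by every bounded Borel function.

Now let $\phi$ be orthogonal to the range of $F$. Localizing in $s$ and using a countable dense set of test functions, we find that for almost every $s\in\Sigma_r$ the vector $\phi(s)$ is orthogonal to $F_rf(s)$ for all $f$.

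This gives, on each cell, a linear relation among those $M_{\sigma s}$ in which every $z_a$ precedes $y_a$. For generic $s$ their exponents are distinct modulo $\mathbb Z^n$, also when $\kappa=0$. The function $M_{(z_1,y_1,\dots,z_r,y_r,w)}$ is nonzero, and its coefficient is a nonzero multiple of $\eta_{k_1}\otimes\dots\otimes\eta_{k_r}\otimes\overline{\phi(s)}$. Hence $\phi=0$, and the theorem is proved. ∎

### 3.7. Connectedness of the cells

We can now say exactly which cells communicate. Let $\chi$ be the projection onto a union of cells, and suppose that it commutes with the spectral projections of all the $\hat H_j$. Then $F_0(\chi f)(s)=\chi'(s)F_0f(s)$ almost everywhere, for some matrix $\chi'(s)$.

Comparing the coefficients of $M_s$ gives $\chi'=\chi$. Comparing those of $M_{\sigma_js}$ then gives $\chi R_j=R_j\chi$. Since $b\not\equiv0$, the set of cells is invariant under permutations of the signs. Conversely, every sector is preserved.

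Thus the probability in a union of cells is conserved by all the flows precisely when that union consists of whole sectors. Within a sector, all $\binom np$ cells are connected quantum mechanically.

## 4. Discussion

For every $n$, the regularized Toda lattice has a family of integrable quantizations labelled by $\kappa\in[0,1)$. Different values are inequivalent, since the lengths of the bound pairs in the joint spectrum determine $\kappa$.

For $n=2$ the bound states are $\eta_kJ_k$, with $k\in\kappa+\mathbb Z$, $k>0$, and energy $-k^2/4$. Up to a constant phase on one cell these are the states of [3], with $\kappa$ equal to their index $k(0,\theta)$ modulo $1$. The theorem adds the doubly degenerate continuum, in agreement with [4]. In the sectors $p=0$ and $p=n$ it reduces to the known result for the repulsive lattice [1].

The proposition of section 2.3 bears on the difference between [3] and [4]. Self-adjointness of the two-body problem allows a whole $U(2)$ of junction conditions. Among those that transmit probability, the Yang–Baxter equation leaves only the angle of [3]. The theorem then shows that every value of this angle is realized for every $n$, so integrability alone does not single out one value.

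We have not proved that these are the only commuting self-adjoint extensions. Nor have we described their domains by local conditions at the corners. At $\kappa=0$ the lengths of the pairs are integers, like the discrete series parameters of $GL(2,\mathbb R)$. We expect the kernel of $F$ at this value to be built from the Bessel functions of [7, 8], but that identification is neither proved nor used here.

## Appendix A. Estimates

Write $\langle d\rangle=1+|d|$. Call $s$ *$\delta$-generic* if every $s_{ij}$ lies at distance at least $\delta$ from $\mathbb Z\cup(\pm\kappa+\mathbb Z)$. On the set (3.4), the differences within pairs are exempted from this condition.

Given $\delta_0>0$, there is $\delta>0$ with the following property. Every point of $\mathbb C^n$, or of the set (3.4), is the centre of a complex disc in that set, of radius at most $\delta_0$, whose boundary is $\delta$-generic. Indeed, a small disc in a fixed generic direction meets only boundedly many of the forbidden hyperplanes. By the maximum principle, bounds for holomorphic functions at generic points extend to all points.

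**The series.** Let $s\in\mathbb C^n$ be $\delta$-generic. Put $\varrho(u)=\prod_i(u-s_i)/(u-s_i-\mu_i)$ and $\alpha_J=\sum_{(j,j+1)\in J}(e_j-e_{j+1})$. The eigenvalue equation for (2.2) reads

$$(1-\varrho(u))\,c_\mu=-\sum_{J\neq\emptyset}c_{\mu-\alpha_J}\prod_{i\in\bar J}(u-s_i-\mu_i)^{-1}.$$

Taking $u=s_j$ with $\mu_j\ne0$ gives $|c_\mu|\le\sum_J\delta^{-2|J|}|c_{\mu-\alpha_J}|$.

Now fix a large $L$, and suppose that some $s_j+\mu_j$ is farther than $L$ from every $s_i$. Choose a circle around this point, of radius less than $L$, which stays at distance at least $L/2n$ from every $s_i+\mu_i$. The function $1/\varrho$ is holomorphic inside and vanishes at the centre. So $\operatorname{Re}\varrho\le0$ somewhere on the circle. Using that value of $u$ replaces $\delta$ by $L/2n$ in the last inequality.

This improvement fails for at most $(n(2L+1))^n$ values of $\mu$, whatever $s$ is. Iterating the inequalities gives

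$$|c_\mu(s)|\le C(L,\delta)\,(C_n/L^2)^{\sum m_j}.$$

Hence $|\Phi_s(t)|\le C|t|^{\operatorname{Re}s}$ whenever the ratios $|t_j/t_{j+1}|$ are bounded. Stirling's formula and the maximum principle, applied to $|t|^{-s}M_s$, now give for all $s$

$$|M_s(t)|\le C\langle s\rangle^C\,C^{|\operatorname{Re}s|}\,|t|^{\operatorname{Re}s}\prod_{i<j}\langle s_{ij}\rangle^{-\operatorname{Re}s_{ij}}\,e^{\pi|\operatorname{Im}s_{ij}|/2}.\tag{A.1}$$

For $\hat f$ we may insert an extra factor $\langle s\rangle^{-\nu}$, with any $\nu$. To see this, apply polynomials in the $H_j$ to $f$ and use $\langle s\rangle\le C(1+\sum_j|\mathsf e_j(s)|)$. The constants involve only the support of $f$ and finitely many of its derivatives.

**Pairs.** Take a point (3.4) with $\operatorname{Re}\lambda_a$ and $\operatorname{Re}w_j$ bounded. For any ordering of its entries in which each $z_a$ precedes $y_a$, we claim

$$\prod_{i<j}\langle s_{ij}\rangle^{-\operatorname{Re}s_{ij}}\le C\langle s\rangle^C\prod_aC^{k_a}\langle k_a\rangle^{-k_a}.\tag{A.2}$$

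Up to factors of the form $C\langle s\rangle^CC^{\sum k_a}$, the contributions are as follows.

- Each pair contributes $\langle k_a\rangle^{-k_a}$.
- A pair $(z,y)$ and an unpaired $w$ contribute $1$ if $w$ stands outside the pair, and $\langle z-w\rangle^{-k}$ if it stands inside.
- For two pairs put $\alpha=\langle z-z'\rangle$ and $\beta=\langle z-y'\rangle$, so that $\alpha\le C\beta$. The orders $zyz'y'$, $zz'yy'$ and $zz'y'y$ contribute $1$, $\beta^{-k-k'}$ and $\alpha^{k'-k}\beta^{-k-k'}$ respectively.

This proves (A.2).

At $\delta$-generic points the $R$-matrices in $F_rf$ are bounded. The sines in (3.5) cancel all the exponentials in (A.1) that couple a pair to another variable. Split the unpaired variables as $w=(y',z')$ and put

$$\Omega=\exp\pi\Big(\sum_{i<i'}|\operatorname{Im}(y_i'-y'_{i'})|+\sum_{j<j'}|\operatorname{Im}(z'_j-z'_{j'})|-\sum_{i,j}|\operatorname{Im}(y_i'-z_j')|\Big).$$

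Then (3.13) gives, for every $\nu$,

$$|G_f^\pm|\le C_\nu\,\langle s\rangle^{-\nu}\,e^{-\sum k_a}\,\Omega^{-1/2}.\tag{A.3}$$

By Lemma 1(a) and the maximum principle, (A.3) holds at non-generic points too.

The same bound holds for $(mG_f)^\pm$ when $\operatorname{Re}(u+z_a)$ and $\operatorname{Re}(u+w_j)$ are bounded below by a positive constant, since $m_r$ is then polynomially bounded. Away from their poles, $|\mathcal C_{p-r,q-r}|\le C\Omega$ and $|\rho_{p-r,q-r}|\le C\langle s\rangle^C\Omega$. So all the integrands in section 3.4 decrease rapidly.

**Translated test functions.** On the support of $f_\tau$ the ratios $t_j/t_{j+1}$ are $O(e^{-\tau})$, so the preceding bounds are uniform in $\tau\ge0$ apart from the factor $|t|^{\operatorname{Re}s}$. On $\Sigma_r$, with each $z_a$ before $y_a$, this factor supplies $e^{-\tau\sum k_a/2}$. The maximum principle costs at most $e^{C\delta_0\tau}$. Choosing $\delta_0$ small shows that the terms with $r\ge1$ tend to zero.

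For imaginary $s$, the recursion coming from $H$,

$$\big(\tfrac12|\mu|^2+\mu\cdot s\big)c_\mu=\sum_jc_{\mu-e_j+e_{j+1}},$$

gives $|c_\mu(s)|\le(n-1)^{\sum m_j}$. Integration by parts in $x$ then yields (3.18).

## Appendix B. The Baxter relations in the spectral variables

We work with formal series in the ratios $t_j/t_{j+1}$, multiplied by monomials $t^v$ with $v\in s+\mathbb Z^n$, for generic $s$ and $u$. Signs and constant factors are omitted at first.

Define the transposed operator $\mathcal Q^T$ by expanding $\exp(-i\sum t_j'/t_{j+1})$ in (3.7) and integrating term by term with the rule

$$\int t^ae^{it/t'}\,\frac{dt}t=\Gamma(a)\,(it')^a.$$

With $(a)_\nu$ the rising factorial, the result is

$$\mathcal Q^Tt^v=\gamma(v)\,t^v\prod_{j<n}\sum_{\nu\ge0}\frac{(t_j/t_{j+1})^\nu}{\nu!\,(1-u-v_{j+1})_\nu},\qquad\gamma(v)=\prod_ji^{v_j}\Gamma(u+v_j).$$

The rule respects integration by parts in $t$ and differentiation in $t'$. Therefore $\mathcal Q^T$ satisfies the transposes of (3.17). It also commutes with $H$, since direct differentiation of (3.7) gives $(H_t-H_{t'})\mathcal Q(u;t,t')=0$. By uniqueness of the series solution,

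$$\mathcal Q^TM_s=\gamma(s)M_s.$$

Now apply the transposed relations (3.17) to $M_s$. Use (2.3), the equation $HM_s=EM_s$, and (2.5) without its signs. The series $M_{s+\mu}$ with $\mu\in\mathbb Z^n$ are linearly independent. So (3.17) holds as an identity of scalar difference operators, with $\mathcal Q,H,D_j$ replaced by $\gamma,E$ and the unsigned $T_j$.

Finally we restore the signs. The signed shifts $G\mapsto\epsilon_jG(s-e_j)$ commute with each other and act on scalar coefficients just as the unsigned shifts do. By (3.8),

$$\epsilon_j\,m(u,s-e_j)\,\epsilon_j=\frac{\gamma(s-e_j)}{\gamma(s)}\,m(u,s).$$

Thus $m/\gamma$ commutes with the signed shifts. Multiplying the scalar identities by $m/\gamma$ gives (3.17) with $m,E,T_j$, as required.
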